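\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Att}{Att}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\newcommand{\Fh}{\widehat F_n}
\newcommand{\id}{\mathrm{id}}

\title[Numbers of fixed points at infinity]{The possible numbers of fixed points at infinity of a free group automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20E36, 20F65, 57M05}
\keywords{free group, automorphism, fixed point at infinity}

\begin{document}

\begin{abstract}
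For every $n\geq 3$ we determine the pairs $(p,q)$ such that some automorphism of $F_n$ has, together with all its positive powers, trivial fixed subgroup, $p$ attracting and $q$ repelling fixed points on $\partial F_n$. For $p\geq q$ these are the pairs with $1\leq q\leq p\leq 2n-1$ and those with $p=2n$ and $n+2\leq q\leq 2n-1$. All pairs of the first kind are realized by irreducible automorphisms with irreducible powers, but of the second kind only $(2n,2n-1)$ is. We also show that no automorphism with trivial fixed subgroup, reducible or not, has more than $4n-1$ fixed points on $\partial F_n$. This completes the answer of J\"ager and Lustig to a question of Levitt.
\end{abstract}

\maketitle

\section{Introduction}

Let $F_n$ be the free group with basis $a_1,\ldots,a_n$, and let $\alpha$ be an automorphism of $F_n$ whose fixed subgroup $\Fix(\alpha)$ is trivial. Sharpening the solution of the Scott conjecture by Bestvina and Handel \cite{BH}, Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL} showed that the fixed points of $\alpha$ on the boundary $\partial F_n$ consist of $p$ attracting and $q$ repelling ones, with
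$$p\leq 2n\qquad\text{and}\qquad q\leq 2n.$$
We call $(p,q)$ the \emph{type} of $\alpha$, and we use this word only if $\Fix(\alpha)$ is trivial. We call $\alpha$ \emph{stable} if all its positive powers have trivial fixed subgroup and the same type. Since $\alpha^{-1}$ has type $(q,p)$, one may assume $p\geq q$.

Levitt asked for the best upper bound on $p+q$. Suppose that $\alpha$ is \emph{irreducible with irreducible powers (iwip)}, which means that no non-trivial proper free factor has a periodic conjugacy class. Then a theorem of Guirardel \cite{Gu} and of Handel and Mosher \cite{HM1} excludes the type $(2n,2n)$, while J\"ager and Lustig \cite{JL} found stable iwip automorphisms of type $(2n,2n-1)$ for all $n\geq 3$. Later Pfaff \cite{Pf}, in rank $3$, and Coulbois and Lustig \cite{CL2} realized all index lists of non-maximal sum. This gives every value $3\leq p\leq 2n-1$, but does not prescribe $q$. Coulbois and Hilion \cite{CH} compared the limit trees of an iwip automorphism and of its inverse.

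Here we describe the whole range of stable types. Below the value $2n$ the two numbers turn out to be independent, whereas $2n$ attracting points force many repelling ones.

\begin{theorem}\label{main}
Let $n\geq 3$ and $p\geq q$.
\begin{enumerate}
\item[(a)] There is a stable automorphism of $F_n$ of type $(p,q)$ if and only if
$$1\leq q\leq p\leq 2n-1,\qquad\text{or}\qquad p=2n\ \text{ and }\ n+2\leq q\leq 2n-1.$$
\item[(b)] There is a stable iwip automorphism of $F_n$ of type $(p,q)$ if and only if
$$1\leq q\leq p\leq 2n-1,\qquad\text{or}\qquad (p,q)=(2n,2n-1).$$
\end{enumerate}
\end{theorem}

If stability is not required, one has the following.

\begin{theorem}\label{second}
Let $n\geq 3$ and $p\geq q\geq 0$.
\begin{enumerate}
\item[(a)] If an automorphism of $F_n$ has type $(2n,q)$, then $5\leq q\leq 2n-1$. In particular, every automorphism with trivial fixed subgroup has at most $4n-1$ fixed points on $\partial F_n$.
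\item[(b)] Every type $(2n,q)$ with $6\leq q\leq 2n-1$ occurs.
\item[(c)] There is an iwip automorphism of type $(p,q)$ if and only if $p\leq 2n-1$ or $(p,q)=(2n,2n-1)$.
\end{enumerate}
\end{theorem}

Thus a single case is left undecided, namely whether a reducible, non-stable automorphism can have type $(2n,5)$ when $n\geq 4$.

The restrictions are proved in Sections \ref{graph} and \ref{maximal}. The examples come from a perturbation method which controls an automorphism and its inverse at the same time (Section \ref{perturb}). Most of them are derived from the automorphism
$$
\begin{array}{llll}
\varphi\colon &F_n&\to&F_n\\
&a_i&\mapsto&a_{i+1}\qquad (1\leq i\leq n-1)\\
&a_n&\mapsto&(a_2^2\,a_{n-1}^2\,a_1)^{-1}.
\end{array}
$$
A consequence for parageometric automorphisms is given in the last section.

\section{The graph of fixed points}\label{graph}

We write $\bar u=u^{-1}$, and $i_u$ for the conjugation $w\mapsto uw\bar u$, which acts on $\partial F_n$ as left multiplication by $u$. Let $C$ be the Cayley tree of $F_n$, and let $\Fh=F_n\cup\partial F_n$. The cylinder $[u]\subset\Fh$ consists of the reduced words which begin with $u$. A fixed point on $\partial F_n$ is attracting if the iterates converge to it uniformly on a neighbourhood in $\Fh$. We denote the sets of attracting and repelling fixed points by $\Att(\alpha)$ and $\Rep(\alpha)$. An automorphism is \emph{atoroidal} if it has no non-trivial periodic conjugacy class. Two automorphisms are \emph{isogredient} if they are conjugate by an inner automorphism. The index of $\Phi\in\Out(F_n)$ is
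$$\ind(\Phi)=\sum\max\Bigl(0,\ \rk\Fix(\alpha)+\tfrac12\#\bigl(\Att(\alpha)/\Fix(\alpha)\bigr)-1\Bigr),$$
summed over the isogredience classes of representatives $\alpha$ of $\Phi$. We rely on four known results.

\begin{enumerate}
\item[(A)] One has $\ind(\Phi)\leq n-1$, and every fixed point of $\alpha$ in $\partial F_n\smallsetminus\partial\Fix(\alpha)$ is attracting or repelling \cite{GJLL}.
\item[(B)] Every forward orbit of an automorphism in $\Fh$ accumulates on a single periodic orbit \cite[Theorem I]{LL}.
\item[(C)] If $\Phi$ is atoroidal and iwip, then $\ind(\Phi)$ and $\ind(\Phi^{-1})$ are not both equal to $n-1$ (\cite{Gu,HM1}; see \cite[Sections 4 and 5]{CH} for the formulation by indices).
\item[(D)] Let $\alpha$ be stable, atoroidal and iwip. The attracting laminations $\Lambda^+$ of $\alpha$ and $\Lambda^-$ of $\alpha^{-1}$ are minimal and distinct \cite{BFH}. Any two points of $\Att(\alpha)$ are joined by a finite chain of leaves of $\Lambda^+$ with endpoints in $\Att(\alpha)$ (\cite[Lemma 4.3]{CH} together with \cite{KL}; see also \cite[Section 3]{HM2}).
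\end{enumerate}

We view leaves as lines in $C$. If $\#\Att(\alpha)\geq 2$ in (D), then by minimality a ray which ends in $\Att(\alpha)$ contains infinitely many translates of any finite segment of a leaf of $\Lambda^+$.

Two elementary observations will also be used. First, if $\Fix(\alpha)$ is trivial, then a fixed point on $\partial F_n$ has trivial stabilizer in $F_n$, since a generator of this cyclic stabilizer would be fixed. In other words, the fixed point is not an eventually periodic word. Second, suppose that $\alpha$ has no non-trivial periodic element and that $(i_w\alpha)^k=\alpha^k$. Then $i_w$ commutes with $\alpha^k$, so that $w=1$. Hence non-isogredient representatives of $\Phi$ without non-trivial periodic elements have non-isogredient $k$-th powers.

Now let $\alpha$ be stable. For $X\in\Att(\alpha)$ let $B^+(X)\subset\Fh$ be the basin of attraction of $X$. For $Y\in\Rep(\alpha)$ let $B^-(Y)$ be the basin of $Y$ under $\alpha^{-1}$. Basins are open, and the convergence is uniform on their compact subsets. By (B), the $B^+(X)$ partition the complement of $\Rep(\alpha)\cup\{1\}$, and the $B^-(Y)$ partition the complement of $\Att(\alpha)\cup\{1\}$. In particular $p,q\geq 1$.

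Let $D(\alpha)$ be the bipartite graph on $\Att(\alpha)\cup\Rep(\alpha)$ in which $X$ and $Y$ are joined if $B^+(X)\cap B^-(Y)$ is non-empty. This open set then contains an element of $F_n$. No vertex is isolated. For irreducible automorphisms this graph was studied by Levitt and Lustig \cite[Section 9]{LL}; we include a proof of the one property that we need.

\begin{lemma}\label{connected}
If $\alpha$ is stable, atoroidal and iwip, then $D(\alpha)$ is connected.
\end{lemma}

\begin{proof}
Otherwise (D) gives a leaf whose endpoints $X,X'\in\Att(\alpha)$ lie in different components. Let $U$ be the union of the basins of all vertices in the component of $X$. This set is $\alpha$-invariant, open and closed in $\Fh$, and it does not contain $X'$. Hence the leaf has a finite segment $\sigma$ such that every line through $\sigma$ has exactly one end in $U$.

For $w\neq 1$ let $\nu(w)$ be the number of conjugates of $w$ whose axis has exactly one end in $U$. All such axes meet a fixed finite subtree, so $\nu(w)$ is finite, and $\nu(\alpha(w))=\nu(w)$. Choose $w$, not a proper power, with $w\in B^+(X)$ and $\bar w\in B^+(X')$. The cyclic reduction of $\alpha^k(w)$ contains longer and longer pieces of $X$, and so the number of occurrences of $\sigma^{\pm1}$ in it tends to infinity. Therefore $\nu(\alpha^k(w))$ tends to infinity, a contradiction.
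\end{proof}

\section{The automorphisms with $2n$ attracting fixed points}\label{maximal}

Up to Proposition \ref{restrict} we assume that $\alpha$ is stable and has $2n$ attracting fixed points. We adapt the count of branch points in geometric trees due to Gaboriau and Levitt \cite{GL}. As $\alpha$ may be reducible, we carry it out in an ultrapower of $C$, where no rescaling is needed.

Fix a non-principal ultrafilter on $\mathbb N$. A vertex of $T$ is a sequence $(x_k)$ of vertices of $C$, up to equality for almost all $k$. Edges, segments, medians and projections to subtrees are defined termwise. A set is \emph{convex} if it contains the segment between any two of its vertices, and \emph{finitely spanned} if it is the convex hull of finitely many vertices. The following facts hold because they hold termwise. A non-empty intersection of two finitely spanned sets is finitely spanned. A finitely spanned set $J$ has only finitely many vertices of valence $\neq 2$, and
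\begin{equation}\label{euler}
\sum_{x\in J}(\val_J(x)-2)=-2.
\end{equation}
The group $F_n$ acts freely on $T$ by $g*(x_k)=(\alpha^k(g)x_k)$. The constant sequences form a copy of $C$, which is a connected component of the graph $T$. Its translates $g*C$ are pairwise disjoint, since the length of $\alpha^k(g)$ tends to infinity for $g\neq1$.

Let $H\subset C$ be the union of the lines joining points of $\Att(\alpha)$. As $H$ has $2n$ ends,
\begin{equation}\label{H}
\sum_{x\in H}(\val_H(x)-2)=2n-2.
\end{equation}
Choose a branch point $o$ of $H$, and a ball $S\subset F_n$ about $1$ which meets every basin $B^+(X)$. Let $K$ be the convex hull of $S*o$, and let $T_0=F_n*K$. For every basis element $a$ the sets $K$ and $a*K$ meet, so that $T_0$ is convex. For $g\in B^+(X)$ the vertices $\alpha^k(g)o$ converge to $X$. Hence $H\subset K$ and $T_0\cap C=H$.

For a vertex or an edge $x$ of $T_0$, let $\Gamma_x$ be the full subgraph of $C$ on the set of those $g\in F_n$ for which $g*K$ contains $x$.

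\begin{lemma}\label{count}
Every $\Gamma_x$ is connected, and every branch point of $T_0$ is a translate of a branch point of $H$.
\end{lemma}

\begin{proof}
For a vertex $x$ and a component $\Delta$ of $\Gamma_x$ put
$$i(x,\Delta)=\sum_{g}(\val_{g*K}(x)-2)-\sum_{\{g,h\}}(\val_{g*K\cap h*K}(x)-2),$$
where $g$ runs through the vertices and $\{g,h\}$ through the edges of $\Delta$. As the action is free, only finitely many terms are non-zero. Applying \eqref{euler} to $K$ and to the $n$ sets $K\cap a*K$, we obtain
\begin{equation}\label{total}
\sum i(x,\Delta)=2n-2,
\end{equation}
summed over the $F_n$-orbits of pairs $(x,\Delta)$. For every sufficiently large finite subtree $\Delta'\subset\Delta$ one has $i(x,\Delta)=\sum_e\chi(\Gamma_e\cap\Delta')-2$, where $e$ runs through the edges of $T_0$ at $x$. Thus $i(x,\Delta)+2$ is the total number of components of the graphs $\Gamma_e\cap\Delta$.

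At least two different edges $e$ contribute to this number. To see this, take $g\in\Delta$. The claim is clear unless $x$ is a terminal vertex of $g*K$, that is, $x=gs*o$ with $s\in S$. In that case the ball $gsS$ lies in $\Gamma_x$ and contains $g$. So $gs\in\Delta$, and $x$ is a branch point of $gs*K$.

If $x$ is a branch point of $H$ and $1\in\Delta$, then at least $\val_H(x)$ different edges contribute. These pairs $(x,\Delta)$ lie in distinct orbits. Comparing \eqref{H} with \eqref{total}, we see that all our lower bounds are attained. Thus every non-empty $\Gamma_e\cap\Delta$ is connected, and exactly two edges contribute for every pair outside the orbits just mentioned.

It remains to show that $\Gamma_x$ is connected for every vertex $x$. If this fails, choose a vertex $x$ and a geodesic $g_0,\ldots,g_l$ of $C$ which has its endpoints in $\Gamma_x$ but is not contained in $\Gamma_x$, with $l$ minimal among all such choices. Then $x$ is not in the finitely spanned set $J=\bigcup_{0<j<l}g_j*K$. Let $y$ be the projection of $x$ to $J$, and let $e$ be the first edge of $[y,x]$. Both $g_0*K$ and $g_l*K$ contain $x$ and meet $J$, so they contain $[y,x]$. As $y$ also lies in some $g_j*K$ with $0<j<l$, the minimality of $l$ shows that the whole geodesic lies in one component $\Delta$ of $\Gamma_y$. But $\Gamma_e$ contains $g_0$ and $g_l$ and not $g_1$. So $\Gamma_e\cap\Delta$ is disconnected, a contradiction.
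\end{proof}

\begin{lemma}\label{valence}
Every repelling vertex of $D(\alpha)$ has valence at most $2$.
\end{lemma}

\begin{proof}
Suppose that $Y$ is joined to $X_1,X_2,X_3$. Let $x\in H$ be the center of the tripod with these three ends, and let $e_i$ be the edge at $x$ which points to $X_i$. Let $g$ be any initial word of $Y$. Since $B^+(X_i)\cap B^-(Y)$ is invariant, there are elements $h_i\in F_n\cap B^+(X_i)$ which begin with $g$.

For $j\neq i$ the segment $[h_i*o,h_j*o]$ contains $e_i$, and it is covered by the sets $h*K$ with $h$ on the geodesic from $h_i$ to $h_j$. Thus $\Gamma_{e_i}$ contains a word which begins with $g$. It also contains $1$, and hence $g$, by Lemma \ref{count}. So $\bar g*x$ is a branch point of $K$ for infinitely many $g$, which is impossible.
\end{proof}

\begin{lemma}\label{atoroidal}
The automorphism $\alpha$ is atoroidal.
\end{lemma}

\begin{proof}
Suppose that $u\neq1$ has a periodic conjugacy class, and let $y$ be the median of $o$, $u*o$ and $\bar u*o$. Termwise, $y$ is the projection of $o$ to the axis of $\alpha^k(u)$. Either $y=o$ or $y$ is a branch point of $T_0$, so $y$ lies in some $g*C$ by Lemma \ref{count}. The translation lengths of the $\alpha^k(u)$ are bounded, so $u*y$ lies in $g*C$ too. But $g*C$ and $ug*C$ are disjoint.
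\end{proof}

\begin{lemma}\label{factor}
Let $A$ be a free factor of rank $r\geq2$ whose conjugacy class is fixed by $\alpha$, and let $\Psi\in\Out(A)$ be the induced outer automorphism. Then $\ind(\Psi)=r-1$. More precisely, there are distinct $\alpha$-invariant conjugates $A_1,\ldots,A_l$ of $A$ such that the restrictions $\alpha|_{A_i}$ define pairwise non-isogredient representatives of $\Psi$, and their types $(p_i,q_i)$ satisfy
$$p_i\geq3\qquad\text{and}\qquad\sum_i(p_i-2)=2r-2.$$
\end{lemma}

\begin{proof}
We perform the above construction with a basis of $F_n$ which extends a basis of $A$. Let $C_A\subset C$ be the Cayley tree of $A$. The minimal subtrees in $C$ of the groups $\alpha^k(A)$ are translates of $C_A$, and they define an $A$-invariant convex set $L\subset T$. Let $y$ be the projection of $o$ to $L$. For each basis element $a$ of $A$, the segment $[o,a*o]$ contains $y$ and $a*y$. So $K'=K\cap L$, which is spanned by the projections of the points of $S*o$, meets $a*K'$. Put $T'=A*K'$.

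We repeat the computation of \eqref{total} for the group $A$ and the set $K'$. The graphs which occur are the intersections $\Gamma_x\cap C_A$, and these are connected by Lemma \ref{count}. Hence
$$\sum_{x\in T'/A}(\val_{T'}(x)-2)=2r-2.$$
By Lemma \ref{count}, no vertex outside $F_n*C$ gives a positive term. The other vertices are grouped according to the cosets $Ag$ for which the subtree $H_g=(\bar g*T')\cap C$ of $H$ is non-empty. Such a coset contributes the number of ends of $H_g$ minus $2$. Let $Ag_1,\ldots,Ag_l$ be the cosets with positive contribution, and put $A_i=\bar g_iAg_i$.

Take a vertex $z$ of $H_{g_i}$. For almost all $k$ the minimal subtree of $\alpha^k(A_i)$ contains $z$, and so equals $zC_A$. Thus $H_{g_i}\subset zC_A$, and $\alpha^k(A_i)=zA\bar z$ for these $k$. The boundary of $zA\bar z$ contains the ends of $H_{g_i}$, which are fixed by $\alpha$. Distinct conjugates of $A$ have disjoint boundaries, so $zA\bar z$ is $\alpha$-invariant and therefore equal to $A_i$. This shows that $p_i\geq3$ and $\sum(p_i-2)\geq 2r-2$.

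The automorphisms $i_{g_i}\alpha\, i_{g_i}^{-1}$ restrict to representatives of $\Psi$. Suppose that $i_{g_i}\alpha\, i_{g_i}^{-1}$ and $i_{ug_j}\alpha\, i_{ug_j}^{-1}$ agree on $A$ for some $u\in A$. Then they agree on $F_n$, because $A$ has trivial centralizer. So $\alpha$ fixes $\bar g_iug_j$, whence $Ag_i=Ag_j$. Thus our representatives are pairwise non-isogredient, and (A) gives the asserted equalities.
\end{proof}

We now drop the assumption of stability.

\begin{proposition}\label{restrict}
Let $\alpha\in\Aut(F_n)$ have trivial fixed subgroup and $2n$ attracting fixed points. Let $r\leq n$ be the smallest rank of a non-trivial free factor with periodic conjugacy class. Then $r\geq3$. The number $q$ of repelling periodic points of $\alpha$ satisfies
$$n+r-1\leq q\leq 2n-1,$$
and at least $2r-1$ of these points are fixed by $\alpha$.
\end{proposition}

\begin{proof}
If $X$ and $wX$ are fixed points, then $\bar w\alpha(w)$ stabilizes $X$, and so $w=1$. Hence the $2n$ attracting fixed points lie in distinct $F_n$-orbits. By (A), every positive power of $\alpha$ then has trivial fixed subgroup, and some power $\beta$ is stable of type $(2n,q)$. We may assume that $\beta$ fixes the conjugacy class of a free factor $A$ of rank $r$. Automorphisms of $F_1$ and $F_2$ have non-trivial periodic conjugacy classes, so Lemma \ref{atoroidal} gives $r\geq3$.

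Apply Lemma \ref{factor} to $\beta$ and $A$. The outer automorphism $\Psi$ is atoroidal, and it is iwip by the minimality of $r$. So (C) gives $\ind(\Psi^{-1})\leq r-\frac32$. In particular
\begin{equation}\label{back}
\sum_i(q_i-2)\leq 2r-3.
\end{equation}
Moreover $q\neq 2n$, since otherwise Lemma \ref{factor}, applied to $\beta^{-1}$, would give $\ind(\Psi^{-1})=r-1$.

The graphs $D_i=D(\beta|_{A_i})$ are disjoint subgraphs of $D(\beta)$. By Lemmas \ref{connected} and \ref{valence} they are connected, and their repelling vertices have valence at most $2$. Hence at least $p_i-1$ different pairs of attracting vertices have a common neighbour in $D_i$, and $D_i$ has at least $2p_i-2$ edges. Each of the remaining attracting vertices of $D(\beta)$ lies on at least one further edge. Counting the edges of $D(\beta)$ by means of Lemma \ref{valence}, we get
$$2q\ \geq\ \sum_i(2p_i-2)+2n-\sum_ip_i\ =\ 2n+2r-2.$$

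Finally, the boundaries of $A_i$ and $\alpha(A_i)$ meet. So $A_i\cap\alpha(A_i)$ is a non-trivial $\beta$-invariant free factor, and $\alpha(A_i)=A_i$ by the minimality of $r$. Thus $\alpha$ acts on $D_i$ and fixes its attracting vertices. Let $s_i$ be the number of pairs of attracting vertices with exactly one common neighbour in $D_i$. These $s_i$ neighbours are distinct and fixed by $\alpha$, and $q_i\geq 2(p_i-1)-s_i$. With \eqref{back} this yields
$$\sum_is_i\ \geq\ 2\sum_i(p_i-2)-\sum_i(q_i-2)\ \geq\ 2r-1.\qedhere$$
\end{proof}

\section{The fixed points of a perturbed automorphism}\label{perturb}

Let $\beta$ be stable, atoroidal and iwip. Consider $\theta\in\Aut(F_n)$ such that $\theta(\Att(\beta))$ is disjoint from $\Rep(\beta)$. Then there are self-maps $f_\theta$ of $\Att(\beta)$ and $g_\theta$ of $\Rep(\beta)$, defined by
$$\theta(X)\in B^+(f_\theta X),\qquad \theta^{-1}(Y)\in B^-(g_\theta Y).$$
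We call such a $\theta$ \emph{admissible} if neither map is constant. The proof below is a variant of the ping-pong with leaf segments of Bestvina, Feighn and Handel \cite{BFH}.

\begin{proposition}[Perturbation Criterion]\label{criterion}
Let $\Theta$ be a finite set of admissible automorphisms, and let $N$ be sufficiently large. For $k\geq1$ and $\theta_1,\ldots,\theta_k\in\Theta$ put
$$\delta=\beta^N\theta_k\cdots\beta^N\theta_1,\qquad f=f_{\theta_k}\cdots f_{\theta_1},\qquad g=g_{\theta_1}\cdots g_{\theta_k}.$$
Then $\delta$ is iwip, and for every $j\geq1$ the power $\delta^j$ has trivial fixed subgroup and type $(\#\Fix(f^j),\#\Fix(g^j))$.
\end{proposition}

\begin{proof}
Choose initial words $u_X$ of the points $X\in\Att(\beta)$ so that the cylinders $[u_X]$ are disjoint and $\theta[u_X]\subset B^+(f_\theta X)$ for all $\theta\in\Theta$. By (D), for each $\theta\in\Theta$ some leaf of $\Lambda^+$ joins two points $X_\theta,X'_\theta\in\Att(\beta)$ with different images under $f_\theta$. Let $\sigma_\theta$ be its segment between the vertices $u_{X_\theta}$ and $u_{X'_\theta}$. Choose longer initial words $v_X$ so that each segment $[u_X,v_X]$ contains two edge-disjoint translates of each $\sigma_\theta$. For large $N$ we have
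\begin{equation}\label{into}
\beta^N\theta[u_X]\subset[v_{f_\theta X}]\qquad\text{for all $X$ and $\theta$.}
\end{equation}

Let $\theta,\theta'\in\Theta$ and $\eta=\beta^N\theta$. Suppose that the common initial word of a non-empty set $E\subset\Fh$, viewed as a path in $C$, contains $m$ edge-disjoint translates of $\sigma_\theta$. We claim that the common initial word of $\eta(E)$ contains $2m$ edge-disjoint translates of $\sigma_{\theta'}$.

Indeed, let $h\sigma_\theta$ be one of the given translates. One of the sets $h[u_{X_\theta}]$ and $h[u_{X'_\theta}]$ contains $1$, and the other contains $E$. By \eqref{into}, the common initial word of $\eta(E)$ contains the segment
$$I_h=\eta(h)\,[v_{f_\theta X_\theta},v_{f_\theta X'_\theta}].$$
Suppose that $h\sigma_\theta$ comes before $h'\sigma_\theta$, and let $y$ be the last vertex of $h\sigma_\theta$. For the same reason the segment $[1,\eta(y)]$ contains $I_h$, but no edge of $I_{h'}$. So the $I_h$ are edge-disjoint, and the claim follows.

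By \eqref{into} we have $\delta[u_X]\subset[v_{fX}]$. Hence $\delta^j$ has no fixed point in $[u_X]$ unless $f^jX=X$. In that case the sets $\delta^{jl}[u_X]$, $l\geq0$, are nested, and by the claim the lengths of their common initial words tend to infinity. Thus $[u_X]$ contains exactly one fixed point of $\delta^j$, which lies on $\partial F_n$ and is attracting.

The same argument applies to $\beta^{-N}\delta^{-1}\beta^N=\beta^{-N}\theta_1^{-1}\cdots\beta^{-N}\theta_k^{-1}$, with cylinders $[u_Y]$ around the points $Y\in\Rep(\beta)$. So $\beta^N[u_Y]$ contains exactly one fixed point of $\delta^j$, a repelling one, if $g^jY=Y$, and none otherwise. The complement of $\{1\}\cup\bigcup[u_X]$ in $\Fh$ is compact and lies in $\bigcup B^-(Y)$. For large $N$ it is therefore covered by the sets $\beta^N[u_Y]$, and we have found all fixed points of $\delta^j$ in $\Fh\smallsetminus\{1\}$.

It remains to show that $\delta$ is iwip. By Bestvina and Feighn \cite{BF}, the free factor complex is hyperbolic, and $\beta$ acts on it as a loxodromic isometry with the WPD property. Hence its two fixed points $\beta^\pm$ at infinity have virtually cyclic stabilizers in $\Out(F_n)$, compare \cite[Section 6]{DGO}. Suppose that $\theta\beta^+=\beta^-$ for some $\theta\in\Theta$. Then $\theta\beta\theta^{-1}$ and $\beta^{-1}$ have a common positive power in $\Out(F_n)$, so that $\theta\Lambda^+=\Lambda^-$. The lines $\beta^l\theta(X_\theta,X'_\theta)$ are then leaves of $\Lambda^-$, and so is their limit $(f_\theta X_\theta,f_\theta X'_\theta)$. This forces $\Lambda^+\subset\Lambda^-$, contrary to (D).

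So $\theta\beta^+\neq\beta^-$ for all $\theta\in\Theta$. For a vertex $b$ of the complex, the Gromov products of $\beta^{-N}b$ and $\theta\beta^Nb$ at $b$ are therefore bounded, while the distance from $b$ to $\beta^Nb$ tends to infinity. By the local-to-global principle for quasi-geodesics, for large $N$ every product $\delta$ is loxodromic. It then has no periodic vertex, which means that it is iwip.
\end{proof}

\section{The irreducible examples}\label{irreducible}

\begin{proposition}\label{iwip}
Let $n\geq3$ and $0\leq p,q\leq 2n-1$. Then $F_n$ has an iwip automorphism of type $(p,q)$, which can be chosen stable if $p,q\geq1$.
\end{proposition}

The proof occupies this section. Put $V=a_1^2a_{n-2}^2$ and $W=a_2^2a_{n-1}^2$. The automorphism $\varphi$ from the Introduction and its inverse $\psi$ are given by
$$
\begin{array}{llll}
\varphi\colon& a_i\mapsto a_{i+1}\quad(i<n),&\quad&\bar a_n\mapsto Wa_1,\\
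\psi\colon& a_i\mapsto a_{i-1}\quad(i>1),&&a_1\mapsto\bar V\bar a_n.
\end{array}
$$
Number the letters by $x_i=a_i$ and $x_{n+i}=\bar a_i$, for $1\leq i\leq n$. The first letter of $\varphi(x_i)$ is $x_{i+1}$ for $i<2n$, and $x_2$ for $i=2n$. The first letter of $\psi(x_i)$ is $x_{i-1}$ for $i>1$, and $x_{2n-2}$ for $i=1$.

In the language of \cite{BH}, the only illegal turn of $\varphi$ on the rose is thus $\{a_1,\bar a_n\}$, and those of $\psi$ are $\{a_1,\bar a_{n-1}\}$ and $\{a_2,\bar a_n\}$. So a reduced word is $\varphi$-legal if it avoids $(a_na_1)^{\pm1}$, and it is $\psi$-legal if it avoids $(a_{n-1}a_1)^{\pm1}$ and $(a_na_2)^{\pm1}$. The images of the letters are legal, so $\varphi$ and $\psi$ are both train track maps. Their transition matrices are primitive. The word $Wa_1$ crosses the turn $\{x_{2n-1},x_1\}$, whose iterated images are $\{x_{2n},x_2\},\{x_2,x_3\},\ldots,\{x_{2n-1},x_{2n}\}$. Hence the Whitehead graph of $\varphi$ is connected.

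\begin{lemma}
Neither $\varphi$ nor $\psi$ has a periodic indivisible Nielsen path.
\end{lemma}

\begin{proof}
We follow long turns, as in \cite{CL1}. Call a pair of infinite legal words \emph{bad} if their first letters are distinct and form an illegal turn. The image of a pair is obtained by applying the automorphism and deleting the common initial word. A periodic indivisible Nielsen path would give a pair all of whose iterated images are bad.

For $\varphi$, consider a bad pair $(a_1P,\bar a_nP')$. The second word is mapped to $Wa_1\varphi(P')$. In the image of a legal word the letter $a_1$ occurs only at the end of a block $\varphi(\bar a_n)$, so it is not among the first five letters of $\varphi(a_1P)$. As $W$ contains neither $a_1$ nor $\bar a_n$, the image pair can be bad only if $\varphi(a_1P)$ begins with $W\bar a_n$. No block $(Wa_1)^{\pm1}$ can start within these five letters, so $a_1P$ must then begin with $V$, and in particular with $a_1^2$. But the image pair contains the word $a_1\varphi(P')$, which does not begin with $a_1^2$. So the next image is not bad.

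For $\psi$ it suffices to consider a pair $(a_1P',\bar a_{n-1}P)$, since the other illegal turn is mapped to this one. Here $\bar a_n$ occurs only at the end of a block $\psi(a_1)$, and no letter of $\bar V$ belongs to an illegal turn. As before, the image pair can be bad only if $\psi(\bar a_{n-1}P)$ begins with $\bar Va_2$, and then $\bar a_{n-1}P$ begins with $\bar W$, and in particular with $\bar a_{n-1}^2$. The image pair contains $\bar a_n\psi(P')$, and the next one contains $\bar a_{n-1}\psi^2(P')$. This word does not begin with $\bar a_{n-1}^2$, because the first letter of $\psi^2(P')$ is one of $x_1,\ldots,x_{2n-2}$. So the third image is not bad.
\end{proof}

A train track map with primitive matrix, connected Whitehead graphs and no periodic indivisible Nielsen path represents an atoroidal iwip automorphism, see \cite{BH}, \cite[Section 5]{JL} and \cite{CL1}. Moreover, in the absence of such paths the maximal index of the powers of an iwip automorphism is the sum of $\frac12\#\{\text{gates}\}-1$ over the periodic vertices \cite[Corollary 8.5]{CL1}. It follows that $\beta=\varphi^{(2n-1)(2n-2)}$ is atoroidal, iwip and stable of type $(2n-1,2n-2)$. Its attracting and repelling fixed points are
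$$X_i=\lim_{k\to\infty}\beta^k(x_i)\quad(2\leq i\leq 2n),\qquad Y_i=\lim_{k\to\infty}\beta^{-k}(x_i)\quad(1\leq i\leq 2n-2).$$
For $i$ in these ranges, a $\varphi$-legal word which begins with $x_i$ lies in $B^+(X_i)$, and a $\psi$-legal one lies in $B^-(Y_i)$. We now construct admissible automorphisms which move only one of the two sets.

\medskip
\noindent\textbf{Rotations.} The automorphism $\varphi^{2n-2}$ rotates the cyclically ordered set of the $X_i$ by one step and fixes all $Y_i$. Likewise $\varphi^{2n-1}$ fixes all $X_i$ and rotates the $Y_i$ by one step.

\medskip
The other automorphisms are twists. Let $z$ be a letter, let $w\neq1$ be a cyclically reduced word without $z^{\pm1}$, and consider the automorphism $z\mapsto w^mz$ which fixes the other basis elements. It never cancels a letter $z^{\pm1}$. Apply it to an infinite word $Z$ which contains $z^{2}$ or $\bar z^{2}$, and look at the first of the subwords cut out by the letters $z^{\pm1}$ that is changed. One sees that for $m\to\infty$ the images of $Z$ converge to the reduced form of
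\begin{equation}\label{twist}
u\,w^\infty,\ \text{ where }Z\in[uz],\qquad\text{or}\qquad u\bar z\,\bar w^{\infty},\ \text{ where }Z\in[u\bar z].
\end{equation}
If $Z$ begins with $z$, the limit is $w^\infty$. The limit is eventually periodic, so it is not fixed by $\beta$. Since basins are open, for large $m$ the image of $Z$ lies in the same basins as the limit. Note that every $X_i$ contains $a_n^2$ or its inverse, and every $Y_i$ contains $a_1^2$ or its inverse. We take $m$ large from now on.

\medskip
\noindent\textbf{Merging two attracting points.} Let $\theta\colon a_n\mapsto a_na_{n-1}^m$. In $Y_i$ the letters $a_n^{\pm1}$ occur only in subwords $(a_na_1)^{\pm1}$, and $\theta^{-1}$ replaces these by the $\psi$-legal words $(a_n\bar a_{n-1}^ma_1)^{\pm1}$. Hence $g_\theta=\id$.

To find $f_\theta$ we use \eqref{twist} with $z=\bar a_n$ and $w=\bar a_{n-1}$. The limit for $X_i$ is $\varphi$-legal, because no illegal turn involves $a_{n-1}^{\pm1}$. It begins with $x_i$, unless $X_i$ begins with $a_{n-1}^k\bar a_n$ for some $k\geq0$. The case $k=0$ is that of $X_{2n}$, with limit $\bar a_{n-1}^\infty\in B^+(X_{2n-1})$. The case $k\geq1$ does not occur: the word $X_{n-1}=\varphi^{n-3}(Wa_1\cdots)$ begins with $a_2^4a_1$ if $n=3$, and with $a_{n-1}^2x_{2n-4}$ if $n\geq4$. Thus $f_\theta$ maps $X_{2n}$ to $X_{2n-1}$ and fixes the other $X_i$.

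\medskip
\noindent\textbf{Merging two repelling points.} Let $\theta^{-1}\colon a_1\mapsto w^ma_1$, with $w$ as in one of the three cases below. In $X_i$ the letters $a_1^{\pm1}$ occur only in subwords $(a_{n-1}a_1)^{\pm1}$. In each case the word $a_{n-1}\bar w^ma_1$ is reduced and $\varphi$-legal, so that $f_\theta=\id$. To find $g_\theta$ we use \eqref{twist} with $z=a_1$. Note that $Y_n=\psi(Y_{n+1})$ begins with $a_na_1$.

\smallskip
\noindent\emph{Case 1:} $n\geq4$ and $w=\bar a_{n-2}$. All limits are $\psi$-legal. The first letter changes only if $Y_i$ begins with $a_{n-2}^ka_1$. Since $Y_{n-2}=\psi^2(Y_n)$ begins with $a_{n-2}x_{2n-3}$, this forces $k=0$. So $g_\theta$ maps $Y_1$ to $Y_{2n-2}$ and fixes the other $Y_i$.

\smallskip
\noindent\emph{Case 2:} $n=3$ and $w=a_3$. All limits are $\psi$-legal, and no $Y_i$ begins with $\bar a_3$. So $g_\theta$ maps $Y_1$ to $Y_3$ and fixes the other $Y_i$.

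\smallskip
\noindent\emph{Case 3:} $n=3$ and $w=a_2\bar a_3$. The words $Y_1,Y_2,Y_4$ begin with $a_1$, $a_2\bar a_1^2$, $\bar a_1^2$. Their limits $w^\infty$, $a_2\bar a_1\bar w^\infty$, $\bar a_1\bar w^\infty$ are $\psi$-legal. So $g_\theta$ maps $Y_1$ to $Y_2$ and fixes $Y_2$ and $Y_4$.

\medskip
All these automorphisms are admissible. Composing their maps with rotations, we can merge any $X_i$ into its cyclic predecessor while fixing all other points. Successive mergers give an idempotent $f$ with any prescribed number $1\leq p\leq 2n-1$ of fixed points, and with $g=\id$.

For $n\geq4$, Case 1 gives in the same way an idempotent $g$ with any number $1\leq q\leq 2n-2$ of fixed points, and with $f=\id$. For $n=3$ we obtain such $g$ by first merging $Y_3$ into $Y_1$ and $Y_4$ into $Y_2$, using Case 2 and rotations, and then $Y_1$ into $Y_2$, using Case 3. A rotation gives the value $p=0$ or $q=0$. The choices of $f$ and $g$ are independent, so Proposition \ref{criterion} proves Proposition \ref{iwip} whenever $q\leq 2n-2$. Passing to inverses, only $p=q=2n-1$ remains.

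\medskip
\noindent\textbf{The type $(2n-1,2n-1)$.} We perturb the automorphism
$$\alpha_n\colon\ a_1\mapsto a_1a_2\cdots a_n,\qquad a_j\mapsto a_ja_1a_2\cdots a_j\quad(j\geq2)$$
of J\"ager and Lustig. By \cite{JL} it is atoroidal, iwip and stable of type $(2n-1,2n)$, and its fixed points are as follows. The attracting ones are the limits of the iterates of $a_1,\ldots,a_n,\bar a_2,\ldots,\bar a_n$. The inverse $\gamma=\alpha_n^{-1}$ is positive in the basis $\bar a_1,a_2,\ldots,a_n$, and in what follows the words positive and negative refer to this basis. For $j\geq2$ the word $\gamma(a_j)$ begins with $a_j$, and $\gamma(a_ja_1)$ is $a_ja_1$ followed by a negative word. The word $\gamma(\bar a_1)$ begins with $a_2$ and ends with $\bar a_1$. The repelling fixed points are
$$R_j=\lim\gamma^k(a_j)\quad(j\geq1),\qquad R'_j=\lim\gamma^k(a_ja_1)\quad(j\geq2),\qquad a_1Z,$$
where $Z$ is a positive word which begins with $a_2$.

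Let $\theta$ exchange $a_2$ and $a_3$, and let $\pi$ be the corresponding transposition of the indices. The automorphism $\alpha_n$ causes no cancellation in the $\theta$-images of its attracting fixed points, so $f_\theta$ is the involution given by $\pi$. Similarly $g_\theta R_j=R_{\pi(j)}$ and $g_\theta R'_j=R'_{\pi(j)}$. Finally, $\gamma^k(a_1)$ ends with $\bar a_2$, while $\gamma^k(\theta Z)$ begins with $a_3$. Hence $g_\theta(a_1Z)=R_1$. By Proposition \ref{criterion}, for large $N$ the automorphism $(\alpha_n^N\theta)^2$ is iwip and stable of type $(2n-1,2n-1)$. This completes the proof of Proposition \ref{iwip}.

\section{The reducible examples}\label{reducible}

Several isogredience classes can be united by adding generators. The device goes back to \cite{BH} and \cite{GJLL}; we need it with an exact count of the fixed points.

\begin{lemma}\label{glue}
Let $\varepsilon_0,\ldots,\varepsilon_l\in\Aut(F_r)$ be pairwise non-isogredient representatives of one outer automorphism, all without non-trivial periodic elements. Then $\varepsilon_0$ extends to an automorphism $\sigma$ of $F_{r+l}$ such that, for every $k\geq1$, the power $\sigma^k$ has trivial fixed subgroup and its type is the sum of the types of the $\varepsilon_s^k$.
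\end{lemma}

\begin{proof}
We may assume $l\geq1$. Write $\varepsilon_s=i_{w_s}\varepsilon_0$, add generators $t_1,\ldots,t_l$, and put $\sigma(t_s)=t_sw_s$ and $t_0=1$. Then $i_{t_s}^{-1}\sigma\, i_{t_s}$ restricts to $\varepsilon_s$ on $F_r$.

Consider the Bass--Serre tree with vertices $gF_r$ and with edges $(g,s)$ from $gF_r$ to $gt_sF_r$, for $g\in F_{r+l}$ and $1\leq s\leq l$. The automorphism $\sigma^k$ acts on it, and it fixes $(g,s)$ if and only if it fixes $g$. For an edge which meets the star formed by the edges $(1,s)$, one has $g=t_iu\bar t_j$ with $u\in F_r$. If such a $g$ is fixed, then $i_u$ conjugates $\varepsilon_j^k$ to $\varepsilon_i^k$. By Section \ref{graph} this gives $i=j$, and then $u=1$. So the fixed subtree is precisely this star, and $\Fix(\sigma^k)$ is trivial.

A point of $\partial F_{r+l}$ either defines an end of the tree, or lies in $g\,\partial F_r$ for a unique vertex $gF_r$. Hence the fixed points of $\sigma^k$ are the points $t_sZ$ with $Z\in\partial F_r$ fixed by $\varepsilon_s^k$. Each is attracting or repelling by (A), and restriction to $t_s\partial F_r$ shows that it is of the same kind as $Z$.
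\end{proof}

\begin{proposition}\label{red}
For $n\geq4$ and $6\leq q\leq 2n-2$ there is an automorphism of $F_n$ of type $(2n,q)$. It can be chosen stable if $q\geq n+2$.
\end{proposition}

\begin{proof}
We use two representatives of the well-known Tribonacci automorphism of $F_3=\langle a,b,c\rangle$:
$$\tau\colon a\mapsto ab,\ b\mapsto ac,\ c\mapsto a,\qquad\quad \tau'=i_{\bar a}\tau\colon a\mapsto ba,\ b\mapsto ca,\ c\mapsto a.$$
They are conjugate by the automorphism which inverts $a$, $b$ and $c$. Their matrix $M$ on $\mathbb Z^3$ has one eigenvalue $>1$ and two of modulus $<1$. So all powers of $M$ have irreducible characteristic polynomials, and $\tau$ is iwip. It is also atoroidal. Otherwise, by \cite[Theorem 4.1]{BH}, a power would be realized on a surface with one boundary component. This surface is non-orientable since the rank is odd, and its boundary would give an eigenvector with eigenvalue $\pm1$.

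To $i_w\tau^m$, $m\geq1$, we associate the affine map $v\mapsto\mathbf w+M^mv$ of $\mathbb R^3$, where $\mathbf w$ is the homology class of $w$. Let $\xi\in\mathbb R^3/\mathbb Z^3$ be the class of its fixed point. It is unchanged by isogredience and by taking positive powers. We have $\xi(\tau)=0$ and $\xi(\tau')=(\frac12,\frac12,\frac12)$.

The automorphism $\tau^3$ has four evident attracting fixed points: a positive word $P$, and negative words $N_a,N_b,N_c$ which begin with $\bar a,\bar b,\bar c$. The inverse $\tau^{-1}$ is the map $b\mapsto\bar ab$, $c\mapsto\bar ac$, which cancels no letter $b^{\pm1}$ or $c^{\pm1}$, followed by the permutation $a\mapsto c\mapsto b\mapsto a$. Hence $\tau^{-1}$ maps cylinders into cylinders as follows:
$$[\bar a]\to[\bar c]\to[\bar b]\to[\bar a],\qquad[\bar ab]\to[\bar c^2]\to[\bar bc]\to[\bar ab],\qquad[c]\to[\bar c].$$
By (B) there are repelling periodic points $R_a\in[\bar ab]$, $R_b\in[\bar bc]$ and $R_c\in[\bar c^2]$. Equal powers of $\tau$ and $\tau'$ have the same type and are not isogredient. So (A) excludes a fifth attracting periodic point, and (C) a fourth repelling one. Thus $\beta=\tau^3$ and $\tau'^3$ are stable of type $(4,3)$.

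We perturb $\beta$ by $\theta=i_{\bar c}$. The word $\tau(\bar cP)=\bar aP$ reduces to a positive word, so $f_\theta$ fixes $P$. It maps $N_a,N_b,N_c$ to $N_c$. Since $cR_c\in[\bar c]$ and $cR_a,cR_b\in[c]$, the map $g_\theta$ fixes $R_c$ and sends $R_a$ and $R_b$ to $R_a$. For $j=0,1,2$ the automorphism $\tau^j\theta$ is therefore admissible, with maps $\tau^jf_\theta$ and $g_\theta\tau^{-j}$. The first is an idempotent with two fixed points. The periodic points of the second are
\begin{itemize}
\item the two fixed points $R_a,R_c$ if $j=0$,
\item the two points $R_a,R_c$, which are exchanged, if $j=1$,
\item the single fixed point $R_a$ if $j=2$.
\end{itemize}
Let $\delta_m=\tau^m\theta$ with $m$ large. By Proposition \ref{criterion} it has no non-trivial periodic element. It is stable of type $(2,2)$ if $m\equiv0$, and stable of type $(2,1)$ if $m\equiv2$ modulo $3$. If $m\equiv1$, its odd powers have type $(2,0)$.

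The class $\xi(\delta_m)$ is represented by the rational vector $(1-M^{-m})^{-1}\mathbf c$. For $m\to\infty$ these vectors converge to a non-zero vector on the expanding eigenline of $M$, which is not rational. So each value of $\xi(\delta_m)$ is taken only finitely often. Hence we can choose large odd numbers $m_1,\ldots,m_{n-4}$, with arbitrarily prescribed residues modulo $3$, such that $\xi(\tau)$, $\xi(\tau')$ and the $\xi(\delta_{m_s})$ are all distinct.

Put $m=3m_1\cdots m_{n-4}$, and apply Lemma \ref{glue} to $\tau^m$, $\tau'^m$ and the $\delta_{m_s}^{m/m_s}$. We obtain an automorphism of $F_n$ of type $(2n,6+q_1+\cdots+q_{n-4})$, where each $q_s\in\{0,1,2\}$ can be chosen freely. It is stable if no $q_s$ is $0$.
\end{proof}

\section{Conclusion of the proofs and some remarks}

\begin{proof}[Proof of Theorems \ref{main} and \ref{second}]
Every type satisfies $p,q\leq 2n$ by (A), and every stable type satisfies $p,q\geq1$ by (B). For $p=2n$, Proposition \ref{restrict} gives $5\leq 2r-1\leq q\leq 2n-1$, and in the stable case also $q\geq n+r-1\geq n+2$. For an iwip automorphism one has $r=n$, and hence $q=2n-1$. This proves all the restrictions.

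The required examples with $p\leq 2n-1$ are given by Proposition \ref{iwip}. The type $(2n,2n-1)$ is that of $\alpha_n^{-1}$ from \cite{JL}. The remaining ones are given by Proposition \ref{red}.
\end{proof}

The lower bound on $q$ has a counterpart when the maximal index is spread over several isogredience classes. Recall that an atoroidal iwip outer automorphism is \emph{parageometric} if some positive power has index $n-1$. The result (C) bounds the index of the inverse from above. The following bounds it from below.

\begin{corollary}
Let $\Phi\in\Out(F_n)$ be atoroidal and iwip, with $\ind(\Phi)=n-1$. Let $\varepsilon_1,\ldots,\varepsilon_l$ represent the isogredience classes which contribute to the index, and assume, after passing to a power, that they are stable. Then their types satisfy $q_i\geq p_i-1$. In particular,
$$\ind(\Phi^{-1})\geq n-1-\frac l2.$$
\end{corollary}

\begin{proof}
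By Lemma \ref{glue}, each $\varepsilon_i$ extends to a stable automorphism $\sigma$ of $F_{n+l-1}$ with $\sum p_j=2(n+l-1)$ attracting fixed points. The graph $D(\varepsilon_i)$ is a subgraph of $D(\sigma)$, so its repelling vertices have valence at most $2$ by Lemma \ref{valence}. It is connected by Lemma \ref{connected}, whence $q_i\geq p_i-1$. Summing over $i$ gives the last inequality.
\end{proof}

\begin{remark}
We have not been able to decide whether the type $(2n,5)$ occurs for $n\geq4$. By Theorem \ref{main} an example cannot be stable, and the proof of Proposition \ref{restrict} shows that it must have $r=3$ and equality in \eqref{back}. By Lemma \ref{glue} it would suffice to find an atoroidal outer automorphism of $F_3$ with one representative of type $(6,5)$ and $n-3$ pairwise non-isogredient representatives of type $(2,0)$.
\end{remark}

\end{document}
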